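\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Cuntz semigroups of tensor products and the Global Glimm Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a pure C*-algebra, that is, one whose Cuntz semigroup is almost unperforated and almost divisible. We show that $A\otimes B$ is pure for every C*-algebra $B$ of locally finite nuclear dimension. In particular, $C_0(X,A)$ is always pure. The main step, carried out with Hilbert C*-modules, is that the Global Glimm Property passes to a minimal tensor product whenever one of the factors is exact. Neither property passes to arbitrary minimal tensor products, even when $A$ is simple and purely infinite. We also prove that a $C(X)$-algebra over a finite dimensional space is pure if and only if its fibres are.
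\end{abstract}

\maketitle

\section{Introduction}
Much of the regularity theory of C*-algebras is expressed through the Cuntz semigroup. Following Winter \cite{winter}, a C*-algebra is called \emph{pure} if its Cuntz semigroup is almost unperforated and almost divisible. For separable nuclear C*-algebras, conditions of this kind have recently been shown to imply $\mathcal Z$-stability \cite{openai-z}. Beyond the nuclear case pureness is strictly weaker. It is the form of regularity shared by the purely infinite C*-algebras, the II$_1$ factors and the reduced C*-algebras of nonabelian free groups \cite{agkp}.

One would like to know which constructions preserve it. Ciuperca, Robert and Santiago used Hilbert C*-modules to recover the Cuntz semigroups of ideals and quotients from that of the algebra \cite{crs}. Pureness passes to ideals and quotients, and Perera, Thiel and Vilalta proved that it passes to extensions \cite{ptv}. We take up the next question: if $A$ is pure, is the minimal tensor product $A\otimes B$ pure? For $\mathcal Z$-stability the answer is trivially yes. But a pure C*-algebra need not contain approximately central matrix cones, and for general $A$ the question was open even for $B=C[0,1]$. The analogous question for pure infiniteness goes back to Kirchberg and R\o rdam \cite[Section 5]{kr1}.

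A C*-algebra has \emph{locally finite nuclear dimension} if each of its finite subsets lies arbitrarily close to a subalgebra of finite nuclear dimension. All commutative and all approximately subhomogeneous C*-algebras are of this kind.

\begin{theorem}\label{pure}
Let $A$ be a pure C*-algebra and let $B$ have locally finite nuclear dimension. Then $A\otimes B$ is pure. In particular, $C_0(X,A)$ is pure for every locally compact Hausdorff space $X$.
\end{theorem}

Seth and Vilalta \cite{sv} proved that $C(X,A)$ is pure for simple pure $A$, and for a further class of nonsimple algebras, with applications to tensor products. They reduced the general case to showing that $C(X,A)$ has the \emph{Global Glimm Property}. A C*-algebra $A$ has this property if for all $a\in A_+$ and $\ep>0$ there is $r\in\overline{aAa}$ with $r^2=0$ such that $(a-\ep)_+$ lies in the ideal generated by $r$ (\cite{kr2}, \cite{tv}). Every pure C*-algebra has it. We supply the missing step in a much more general form.

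\begin{theorem}\label{glimm}
Let $A$ be a C*-algebra with the Global Glimm Property and let $B$ be a C*-algebra. If $A$ or $B$ is exact, then $A\otimes B$ has the Global Glimm Property.
\end{theorem}

The proof follows the outline of Kirchberg and Sierakowski's theorem on tensor products of strongly purely infinite C*-algebras \cite{ks}. That argument needs the matrix diagonalization property of \cite{kr2}, which is not available in the presence of traces. We replace it by a separation property for submodules (Proposition \ref{separation}), which turns out to follow from the Global Glimm Property alone. That such a statement might hold was suggested by the recent theorem that purely infinite C*-algebras are strongly purely infinite \cite{openai-pi}.

Exactness cannot be omitted from Theorem \ref{glimm}. The next result gives a negative answer to the general question, both for pureness and for pure infiniteness.

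\begin{theorem}\label{example}
There is a unital, separable, simple, purely infinite C*-algebra $A$ such that a quotient $Q$ of $A\otimes C^*(\F_2)$ contains a nonzero projection $p$ with $pQp=\C p$. Hence $A\otimes C^*(\F_2)$ does not have the Global Glimm Property, and it is neither pure nor purely infinite.
\end{theorem}

The separation property also applies to bundles that are not locally trivial.

\begin{theorem}\label{fields}
Let $X$ be a compact metrizable space of finite covering dimension and let $A$ be a $C(X)$-algebra. Then $A$ has the Global Glimm Property if and only if all its fibres do, and $A$ is pure if and only if all its fibres are.
\end{theorem}

The first assertion extends a theorem of Blanchard and Kirchberg on bundles with simple fibres \cite[Theorem 4.3]{bk}. The second is the counterpart for pureness of the theorem of Hirshberg, R\o rdam and Winter on $\mathcal Z$-stability \cite{hrw}.

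Sections \ref{sec-separation} and \ref{sec-glimm} prove Theorem \ref{glimm}. Section \ref{sec-criterion} gives a criterion for pureness, from which Theorem \ref{pure} is deduced in Section \ref{sec-pure}. The last two sections prove Theorems \ref{example} and \ref{fields}. We do not settle whether Theorem \ref{pure} holds for every nuclear, or every exact, C*-algebra $B$.

\section{Preliminaries on Hilbert C*-modules and Cuntz semigroups}
Ideals are closed, and they are two-sided unless they are called right ideals. We write $\langle a\rangle$ for the ideal generated by $a$, and $\her(a)=\overline{aAa}$ for $a\in A_+$. The Hilbert submodules of $A$ are its right ideals. We denote the stabilized Cuntz semigroup by $\Cu(A)$. The class $[a]$ of a positive element is also the class of the module $\overline{aA}$ (see \cite{cei}).

The following facts are standard (\cite{kr2}, \cite{apt}). If $a,b\in A_+$ and $\|a-b\|<\ep$, then $(a-\ep)_+=d^*bd$ for some $d$. If $[a]\le[b]$ and $\ep>0$, then $(a-\ep)_+=d^*(b-\gamma)_+d$ for some $d$ and some $\gamma>0$. Moreover, $\Cu(A)$ satisfies the axiom

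\smallskip
(O5) if $x+y\le z$, $x'\ll x$ and $y'\ll y$, then there is $w$ such that $x'+w\le z\le x+w$ and $y'\le w$.
\smallskip

Write $x<_sy$ if $(k+1)x\le ky$ for some $k\geq1$. This relation is transitive, and $lx<_sly$ is equivalent to $x<_sy$ for every $l\ge1$. The semigroup $\Cu(A)$ has \emph{$m$-comparison} if $x\le y_0+\dots+y_m$ whenever $x<_sy_i$ for all $i$. It is \emph{$n$-almost divisible} if for all $x'\ll x$ and $N\ge1$ there is $y$ with $Ny\le x$ and $x'\le(N+1)(n+1)y$. Pureness is the case $m=n=0$. We use the main theorem of \cite{aptv}.

\begin{theorem}[Antoine, Perera, Thiel, Vilalta]\label{aptv}
If $\Cu(A)$ has $m$-comparison and is $n$-almost divisible for some $m$ and $n$, then $A$ is pure.
\end{theorem}

Let $\widehat A$ be the spectrum of $A$. For an element or a right ideal $E$, let $\supp E$ be the open set $\{\pi\in\widehat A\mid\pi(E)\ne0\}$. We say that $E$ \emph{covers} $K\subseteq\widehat A$ if $K\subseteq\supp E$. A positive contraction $e$ \emph{peaks on} $K$ if $\|\pi(e)\|=1$ for all $\pi\in K$. For $a\in A_+$ we write $H_\pi(a)$ for the closure of the range of $\pi(a)$.

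Recall that $\pi\mapsto\|\pi(a)\|$ is lower semicontinuous, and that $\{\pi\mid\|\pi(a)\|\ge t\}$ is compact for $t>0$. Thus, if $a\in A_+$ covers a compact set $K$, so does $(a-\ep)_+$ for some $\ep>0$. Likewise, a right ideal that covers $K$ contains an element that peaks on $K$.

In this language the Global Glimm Property reads as follows: if $a\in A_+$ covers a compact set $K$, then some square-zero element of $\her(a)$ covers $K$. The property passes to hereditary subalgebras, quotients and stabilizations. It is equivalent to the condition that for all $x'\ll x$ in $\Cu(A)$ there are $u$ and $M\in\N$ with $2u\le x$ and $x'\le Mu$. See \cite[Section 3]{tv} for these facts.

As in \cite{crs}, we produce embeddings of modules by means of the following result \cite[Theorem 4.1]{frank}.

\begin{theorem}[Frank]\label{frank}
A countably generated Hilbert C*-module is isomorphic to its image under any module map that is bounded and bounded from below.
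\end{theorem}

\begin{lemma}\label{double}
Let $a,c_1,\dots,c_n\in A_+$ and $M=\bigoplus_i\overline{c_iA}$. Suppose that there is a module map $M\oplus M\to\overline{aA}$ that is bounded and bounded from below. Then $\her(a)$ contains a square-zero element that generates the same ideal as $c_1,\dots,c_n$.
\end{lemma}
\begin{proof}
By Theorem \ref{frank}, the image is a right ideal $E$ isomorphic to $M\oplus M$. The hereditary subalgebra $E\cap E^*\subseteq\her(a)$ is then isomorphic to $M_2(K(M))$, and it generates the same ideal as the $c_i$. Take the element $e_{12}\otimes k$, with $k$ strictly positive in $K(M)$.
\end{proof}

Part (ii) of the next lemma is a form of the ideal-filteredness studied in \cite{tv}.

\begin{lemma}\label{small}
Let $a,b\in A_+$.

(i) If $[b]\le n[a]$ and $\ep>0$, then there is $w\in\her(a)_+$ with $[(b-\ep)_+]\le n[w]$ and $[w]\le n[b]$.

(ii) If $A$ has the Global Glimm Property and both $a$ and $b$ cover a compact set $K$, then there is $w\in\her(a)_+$ that covers $K$ and satisfies $2[w]\le[b]$.
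\end{lemma}
\begin{proof}
(i) Write $(b-\ep)_+=\sum_{i=1}^nd_i^*d_i$ with $d_i\in\overline{aA}$, and put $w=\sum_id_id_i^*$.

(ii) The right ideal $\overline{bA}\cap\langle a\rangle$ covers $K$, so it contains an element $u$ that peaks on $K$. Then $u'=(u-\frac12)_+$ covers $K$, and $[u']\le n[a]$ for some $n$. Repeated use of the Global Glimm Property gives $z\in\her(u')_+$ that covers $K$ with $2n[z]\le[u']$. Choose $\ep$ such that $(z-\ep)_+$ covers $K$, and apply (i) with $z$ in place of $b$. The resulting $w$ covers $K$, and $2[w]\le2n[z]\le[b]$.
\end{proof}

\section{Separation of submodules}\label{sec-separation}
We want to shrink two right ideals until they are almost orthogonal, keeping both of them nonzero over a given compact set. The first lemma provides approximate kernels inside a right ideal.

\begin{lemma}\label{kernel}
Let $b\in A_+$, $c\in A$ and $\delta>0$. There is a right ideal $N\subseteq\overline{bA}$ such that

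(i) $\xi^*c^*c\xi\le\delta^2\xi^*\xi$ for all $\xi\in N$,

(ii) $\pi(N)\neq0$ whenever $H_\pi(b)$ contains a vector $\eta$ with $\|\pi(c)\eta\|<\delta\|\eta\|$.

\noindent In particular, if such a vector exists for every $\pi$ in a compact set $K$, then there is $g\in\her(b)$ that peaks on $K$ and satisfies $\|cg\|\le\delta$.
\end{lemma}
\begin{proof}
Put $w=(b(\delta^2-c^*c)b)_+$ and $N=\overline{bwA}$. For $\xi=bwz$ we have $\xi^*(\delta^2-c^*c)\xi=z^*w^3z\ge0$, which gives (i). If a vector as in (ii) exists, then one exists in the range of $\pi(b)$, and so $\pi(w)\ne0$. Since $w^3=wb(\delta^2-c^*c)bw$, also $\pi(bw)\neq0$. For the last assertion take $g\in N$ that peaks on $K$.
\end{proof}

The next lemma is the scaling element argument of Blackadar and Cuntz \cite{bc}.

\begin{lemma}\label{projection}
Let $b\in A_+$ and suppose that $2[b]\le[(b-\ep)_+]$ for some $\ep>0$. Then $\her(b)$ contains a projection $p$ with $\supp p=\supp b$.
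\end{lemma}
\begin{proof}
Put $b_0=(b-\ep)_+$. Choose a positive contraction $c\in C^*((b-\ep/2)_+)$ with $cb_0=b_0$. The hypothesis gives $x_1,x_2\in\overline{b_0A}$ with $x_i^*x_j=\delta_{ij}c$. These elements lie in $\her(b)$ and satisfy $(1-c)x_i=0$. Hence $s=x_1+(1-c)^{1/2}$ is an isometry in $1+\her(b)$, and $s^*x_2=0$. The projection $p=1-ss^*$ belongs to $\her(b)$ and satisfies $px_2=x_2$. Thus $\supp p\supseteq\supp c\supseteq\supp b_0$, and $\supp b_0=\supp b$ because $[b]\le[b_0]$.
\end{proof}

If $e$ is a positive contraction and $x\in\her((e-\frac12)_+)$, then $x=xk(e)e$, where $k(t)=\min(2,1/t)$. Therefore
\begin{equation}\label{cutdown}
\|xy\|\le2\|x\|\,\|ey\|\quad\text{for all }y\in A\text{ and }x\in\her((e-\tfrac12)_+).
\end{equation}

\begin{proposition}\label{separation}
Let $A$ have the Global Glimm Property and let $a,b\in A_+$ both cover a compact set $K$. Let $f$ belong to the unitization of $A$, and let $\delta>0$. Then there are $e\in\her(a)$ and $g\in\her(b)$ that peak on $K$ and satisfy $\|efg\|\le\delta$.
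\end{proposition}
\begin{proof}
\emph{Case 1: $b=p$ is a projection.} Choose $e_0\in\her(a)$ that peaks on $K$, and put $h=pf^*e_0^2fp$. The set $C=\{\pi\mid\|\pi(h)\|\ge\delta^2\}$ is compact and is covered by $h_0=(h-\delta^2/2)_+$. So there is a square-zero element $r\in\her(h_0)\subseteq pAp$ that covers $C$. After rescaling we may assume that $\|\pi(r)\|>1$ for all $\pi\in C$. Put
\[
g=(p-r^*r)_+\in pAp,\qquad k=(r^*r-p)_+\in\her(h_0),
\]
so that $gk=0$. A square-zero operator on a nonzero space has nonzero kernel. Hence $g$ peaks on $\supp p$, and in particular on $K$.

By Lemma \ref{kernel} it suffices to find, for each $\pi\in K$, a vector $\xi\in H_\pi(a)$ with $\|\pi(gf^*)\xi\|<\delta\|\xi\|$. If $\pi\notin C$ then $\|\pi(pf^*e_0)\|<\delta$, and we take $\xi=\pi(e_0)\eta$, where $\eta$ is a unit vector with $\|\pi(e_0)\eta\|$ close enough to $1$. If $\pi\in C$, choose $\zeta\neq0$ in the range of $\pi(k)$. Since $\zeta\in H_\pi(h_0)$, we have $\zeta=\pi(h)\zeta'$ for some $\zeta'$. Put $\xi=\pi(e_0^2fp)\zeta'$. Then $\pi(pf^*)\xi=\zeta$, so $\xi\ne0$ and $\pi(gf^*)\xi=\pi(g)\zeta=0$.

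\emph{Case 2: $b$ is arbitrary.} We first replace $a$ by an element that is small compared with $b$. Such an element can obstruct all of $b$ only in a quotient where $b$ is infinite, and there we will find a projection.

Choose $\ep>0$ such that $b_0=(b-\ep)_+$ covers $K$. By Lemma \ref{small} (ii) there is $w\in\her(a)_+$ that covers $K$ with $2[w]\le[b_0]$. Choose positive contractions $c,a_0\in C^*(w)$ such that $ca_0=a_0$ and $a_0$ covers $K$. Let $N\subseteq\overline{bA}$ be given by Lemma \ref{kernel} for $cf$ and $\delta$, and let $I$ be the ideal generated by $N$. Use a bar for images in $\bar A=A/I$, and let $\bar K=\{\pi\in K\mid\pi(I)=0\}$, a compact subset of the spectrum of $\bar A$.

By Lemma \ref{kernel} (ii), we have $\delta^2\bar b^2\le\bar b\bar f^*\bar c^2\bar f\bar b$ in $\bar A$. Hence $2[\bar b]\le2[\bar c]\le[\bar b_0]$. By Lemma \ref{projection} there is a projection $p\in\her(\bar b)$ that covers $\bar K$. Case 1, applied in $\bar A$, gives $e_1\in\her(\bar a_0)$ and $g_1\in p\bar Ap$ that peak on $\bar K$ with $\|e_1\bar fg_1\|\le\delta$. Consider the right ideal
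\[
E=\bigl\{\xi\in\overline{a_0A}\;\big|\;\bar\xi\in\overline{(e_1-\tfrac12)_+\bar A}\bigr\}.
\]
It covers $\bar K$ because it maps onto $\overline{(e_1-\frac12)_+\bar A}$, and it covers $K\setminus\bar K$ because it contains $a_0I$. Choose $e\in E$ that peaks on $K$. Then $e\in\her(a_0)\subseteq\her(a)$ and $e=ec$.

Let $\pi\in K$. If $\pi\notin\bar K$ then $\pi(N)\neq0$. By Lemma \ref{kernel} (i) there is a unit vector $\xi\in H_\pi(b)$ with $\|\pi(ef)\xi\|\le\|\pi(cf)\xi\|\le\delta$. If $\pi\in\bar K$, we use that $\|\bar e\bar fg_1\|\le2\delta$ by \eqref{cutdown}. Since $\|\pi(g_1)\|=1$, there is a unit vector $\xi\in H_\pi(g_1)\subseteq H_\pi(b)$ with $\|\pi(ef)\xi\|<3\delta$. Lemma \ref{kernel} now gives $g\in\her(b)$ that peaks on $K$ with $\|efg\|\le3\delta$. As $\delta$ was arbitrary, the proof is complete.
\end{proof}

With $e$ and $g$ as in the proposition, the elements $a'=(e-\frac12)_+$ and $b'=(g-\frac12)_+$ cover $K$, and by \eqref{cutdown}
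\begin{equation}\label{hereditary}
\|xfy\|\le4\delta\|x\|\,\|y\|\quad\text{for all }x\in\her(a')\text{ and }y\in\her(b').
\end{equation}
This form of the conclusion survives further shrinking of $a'$ and $b'$, so it can be iterated.

\section{Proof of Theorem \ref{glimm}}\label{sec-glimm}
Put $D=A\otimes B$. We may assume that $A$ is stable, since the Global Glimm Property passes to stabilizations and to hereditary subalgebras. We begin with a version of Kirchberg's slice lemma in which a point of $\widehat A$ is replaced by a compact set.

\begin{lemma}\label{slice}
Let $x\in D_+$, let $K\subseteq\widehat A$ be compact and let $\rho\in\widehat B$. Suppose that $(\pi\otimes\rho)(x)\neq0$ for all $\pi\in K$. Then there are $a\in A_+$ covering $K$, $b\in B_+$ with $\rho(b)\ne0$, and a contraction $z\in\overline{xD}$ such that $z^*z(a\otimes b)=a\otimes b$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a vector state of $\rho$. For each $\pi\in K$ there is $y\in B$ such that $\pi$ does not vanish on $(\id\otimes\varphi)((1\otimes y^*)x(1\otimes y))$. By compactness, finitely many elements $y_1,\dots,y_n$ suffice. Choose isometries $s_1,\dots,s_n\in M(A)$ with orthogonal ranges, and put $y=\sum_is_i^*\otimes y_i$. Then $h=(\id\otimes\varphi)(y^*xy)\in A_+$ covers $K$, as one sees from the elements $s_i^*hs_i$. Choose $\gamma>0$ such that $a=(h-4\gamma)_+$ covers $K$.

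By excision of the pure state $\varphi$ \cite{aap}, there is a positive contraction $c\in B$ with $\varphi(c)=1$ and
\[
\|(1\otimes c)y^*xy(1\otimes c)-h\otimes c^2\|<\gamma.
\]
Hence $(h\otimes c^2-\gamma)_+=z_0^*z_0$ for some $z_0\in\overline{xD}$. Put $b=(c^2-\frac12)_+$, so that $\rho(b)\neq0$. In the commutative algebra $C^*(h)\otimes C^*(c)$ we have $z_0^*z_0\ge\gamma$ wherever $a\otimes b\ne0$. So $z=z_0k(z_0^*z_0)$, with $k(t)=\min(\gamma^{-1/2},t^{-1/2})$, is as required.
\end{proof}

\begin{lemma}\label{rectangle}
Let $x\in D_+$, $a\in A_+$ and $b\in B_+$ satisfy $a\otimes b\in\langle x\rangle$, and let $\delta>0$. Then there is a square-zero element $r\in\her(x)$ with $(a-\delta)_+\otimes(b-\delta)_+\in\langle r\rangle$.
\end{lemma}
\begin{proof}
The sets $K=\{\pi\mid\|\pi(a)\|\ge\delta\}$ and $L=\{\rho\mid\|\rho(b)\|\ge\delta\}$ are compact, and $(\pi\otimes\rho)(x)\ne0$ for all $(\pi,\rho)\in K\times L$. By Lemma \ref{slice} and the compactness of $L$, there are $a_i\in A_+$, $b_i\in B_+$ and contractions $z_i\in\overline{xD}$, for $i=1,\dots,n$, such that
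\[
z_i^*z_i(a_i\otimes b_i)=a_i\otimes b_i,\qquad K\subseteq\supp a_i,\qquad L\subseteq\bigcup_i\supp b_i.
\]
These properties persist if $a_i$ is replaced by an element of $\her(a_i)_+$ that covers $K$.

For $i<j$, approximate $z_i^*z_j$ within $1/4n$ by a finite sum of elementary tensors. Apply \eqref{hereditary} successively, once for each pair $i<j$ and each first tensor factor $f$ occurring in the corresponding sum, with sufficiently small tolerances. This is possible because all the $a_i$ cover the same set $K$. After these replacements we have
\[
\|(u_i\otimes1)z_i^*z_j(u_j\otimes1)\|\le\frac1{2n}\qquad(i\ne j)
\]
for all positive contractions $u_i\in\her(a_i)$. The matrix with these off-diagonal entries and zero diagonal has norm at most $\frac12$. Put $E_i=\overline{(a_i\otimes b_i)D}$, and let the $u_i$ run through approximate units. We obtain
\[
\Bigl(\sum_iz_i\xi_i\Bigr)^*\Bigl(\sum_iz_i\xi_i\Bigr)\ge\frac12\sum_i\xi_i^*\xi_i\qquad(\xi_i\in E_i).
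\]
Thus $(\xi_i)\mapsto\sum_iz_i\xi_i$ is a bounded module map $\bigoplus_iE_i\to\overline{xD}$ that is bounded from below.

Choose square-zero elements $r_i\in\her(a_i)$ that cover $K$, and put $c_i=r_i^*r_i\otimes b_i$. The right ideals generated by $c_i$ and by $r_ir_i^*\otimes b_i$ are orthogonal, isomorphic and contained in $E_i$. By Lemma \ref{double}, $\her(x)$ contains a square-zero element $r$ with $\langle r\rangle=\sum_i\langle r_i\rangle\otimes\langle b_i\rangle$. Finally, $(a-\delta)_+\in\langle r_i\rangle$ for every $i$, and $(b-\delta)_+\in\sum_i\langle b_i\rangle$.
\end{proof}

\emph{Proof of Theorem \ref{glimm}.}
Let $x\in D_+$ and $\ep>0$. Since one of the factors is exact, every ideal of $D$ is generated by the elementary tensors that it contains \cite[Corollary 9.4.6]{bo}. This is the only use of exactness. It follows that there are positive elements $a_i,b_i$ with $a_i\otimes b_i\in\langle x\rangle$, for $i=1,\dots,n$, and $\delta>0$, such that
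\[
(x-\ep)_+\in\sum_i\langle c_i(3\delta)\rangle,\qquad\text{where }c_i(t)=(a_i-t)_+\otimes(b_i-t)_+.
\]

We claim that there are pairwise orthogonal $x_1,\dots,x_n\in\her(x)_+$ with $c_i(2\delta)\in\langle x_i\rangle$. By Lemma \ref{rectangle} there is a square-zero element $r\in\her(x)$ with $c_1(\delta)\in\langle r\rangle$. The support of $c_1(2\delta)$ lies in the compact set $\{\sigma\in\widehat D\mid\|\sigma(c_1(\delta))\|\ge\delta^2\}$. Hence it is covered by $x_1=(r^*r-\eta)_+$ for some $\eta>0$. Put
\[
x'=(\eta-r^*r)_+\,x\,(\eta-r^*r)_+\in\her(x),
\]
which is orthogonal to $x_1$. If $\sigma(x)\ne0$, then $\sigma(r)$ has nonzero kernel on $H_\sigma(x)$, and so $\sigma(x')\ne0$. Thus $\langle x'\rangle=\langle x\rangle$. We may therefore continue with $x'$ in place of $x$, and the claim follows by induction.

Lemma \ref{rectangle} now gives square-zero elements $r_i\in\her(x_i)$ with $c_i(3\delta)\in\langle r_i\rangle$. Their sum is a square-zero element of $\her(x)$ that generates an ideal containing $(x-\ep)_+$.
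\qed

\section{A criterion for pureness}\label{sec-criterion}
Arguments of covering type yield comparison and divisibility only up to a bounded number of summands. The Global Glimm Property lets us remove this defect. Reductions of this kind appear in \cite{aptv} and in \cite[Section 5]{sv}. We prove the version that we need.

\begin{proposition}\label{criterion}
Let $D$ be a stable C*-algebra with the Global Glimm Property. Suppose that for some $m\ge0$,

(a) $\Cu(D)$ has $m$-comparison,

(b) for all $x'\ll x$ in $\Cu(D)$ and all $N\ge1$ there is $y$ with $Ny\le(m+1)x$ and $x'\le(N+1)y$.

\noindent Then $D$ is pure.
\end{proposition}
\begin{proof}
Put $c=m+1$, $N_0=8c^2$ and $C=4c(N_0+1)$. We first prove the following statement.
\begin{equation}\label{halving}
\text{If }x'\ll x,\text{ there are }v,w\text{ with }v+w\le x,\ \ x'<_sCv,\ \ x'<_sCw.
\end{equation}

Choose $x'\ll x_1\ll x_2\ll x$. By the Global Glimm Property there are $u_0\ll u_1\ll u$ and $M\ge1$ with $2u\le x$ and $x_2\le Mu_0$. By (O5), applied to $u_1+u\le x$, there is $z$ with
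\[
u_0+z\le x\le u_1+z,\qquad u_1\le z.
\]
In particular $x\le2z$.

By (b) there is $y$ with $N_0y\le cx_2$ and $x_1\le(N_0+1)y$. Then $y\le2cz$. Choose $y'\ll y$ with $x'\ll(N_0+1)y'$. Lemma \ref{small} (i) gives $w_1\le z$ with $y'\le2cw_1$ and $w_1\le2cy$. Hence
\[
x'\ll2c(N_0+1)w_1,\qquad 8c^2w_1\le2c^2x_2.
\]
Choose $w\ll w_1$ with $x'\le2c(N_0+1)w$, so that $x'<_sCw$. By (O5) there is $z_1$ with $w+z_1\le z\le w_1+z_1$. Put $v=u_0+z_1$. Then $v+w\le x$.

Write $s=2c^2x_2$. Multiplying $x_2\le2w_1+2z_1$ by $4c^2$ gives $2s\le s+8c^2z_1$. By induction $(j+1)s\le s+8c^2jz_1$ for all $j$. Since $s\le2c^2Mu_0$, the case $j=M$ gives
\[
2c^2(M+1)x_2\le2c^2M\cdot4v.
\]
Thus $x_2<_s4v$, and \eqref{halving} follows.

Next we show that for all $k\geq0$ and $x'\ll x$ there are $w_0,\dots,w_k$ with $\sum_iw_i\le x$ and $x'<_sC^{k+1}w_i$ for all $i$. For $k=0$ take $w_0=x$. For the inductive step choose $x'\ll x''\ll x$, and apply \eqref{halving} to $x''\ll x$. There is then $v'\ll v$ with $x'<_sCv'$. Apply the inductive hypothesis to $v'\ll v$, and let $w$ be the last element.

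Finally, let $x'\ll x$ and $N\ge1$, and put $C_1=C^{m+1}$. Choose $x'\ll x''\ll x$, and $w_0,\dots,w_m$ with $\sum_iw_i\le x$ and $x''<_sC_1w_i$. By (b) there is $y$ with
\[
cC_1Ny\le cx'',\qquad x'\le(cC_1N+1)y.
\]
Then $cC_1Ny<_scC_1w_i$, so $Ny<_sw_i$ for all $i$. By (a), $Ny\le x$. Also $x'\le(N+1)cC_1y$. Hence $\Cu(D)$ is $(cC_1-1)$-almost divisible, and $D$ is pure by Theorem \ref{aptv}.
\end{proof}

\section{Proof of Theorem \ref{pure}}\label{sec-pure}
\begin{proof}
Pureness passes to a C*-algebra that is locally approximated by pure subalgebras. Indeed, suppose that $(k+1)[a]\le k[b]$, and let $\ep>0$. Approximate $a$, $b$ and an element implementing this inequality up to $\ep/2$. We obtain positive elements $a_0,b_0$ of a pure subalgebra, with $\|a-a_0\|<\ep$ and $\|b-b_0\|<\gamma$, such that $(k+1)[(a_0-\ep)_+]\le k[(b_0-\gamma)_+]$ in that subalgebra. Hence $[(a-2\ep)_+]\le[b]$. For almost divisibility, divide $[(a_0-\ep)_+]$ in the subalgebra.

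By \cite[Proposition 2.6]{wz2} we may therefore assume that $B$ is separable and has finite nuclear dimension $m$. We may also assume that $A$ is stable. Then $D=A\otimes B$ is stable, and it has the Global Glimm Property by Theorem \ref{glimm}. We check conditions (a) and (b) of Proposition \ref{criterion}. The argument for (a) adapts that of Robert \cite{robert}.

By \cite[Proposition 3.2]{wz2} there are finite dimensional C*-algebras $F_n^i$ and completely positive contractions $\phi_n^i\colon B\to F_n^i$ and $\psi_n^i\colon F_n^i\to B$, for $i=0,\dots,m$ and $n\in\N$, with the following properties. Each $\psi_n^i$ has order zero, each induced map $B\to\prod_nF_n^i/\bigoplus_nF_n^i$ has order zero, and $\sum_i\psi_n^i\phi_n^i\to\id_B$ pointwise. Put
\[
P_n^i=A\otimes F_n^i,\qquad\alpha_n^i=\id\otimes\phi_n^i,\qquad\beta_n^i=\id\otimes\psi_n^i.
\]
The algebras $P_n^i$ are stable and pure, and $\sum_i\beta_n^i\alpha_n^i\to\id_D$ pointwise. Since $B$ is nuclear and tensor products of order zero maps have order zero, the maps $\beta_n^i$ and the induced maps $\alpha^i\colon D\to\prod_nP_n^i/\bigoplus_nP_n^i$ have order zero. Order zero maps induce additive, order preserving maps of Cuntz semigroups. For these facts see \cite[Section 4]{wz1}.

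Fix $\ep>0$, and $\eta>0$ with $3(m+1)\eta<\ep$. Each $\beta=\beta_n^i$ has the form $\beta(c)=\theta(t\otimes c)$ for a homomorphism $\theta$ on $C_0(0,1]\otimes P_n^i$. Define the order zero map $\tilde\beta(c)=\theta((t-\eta)_+\otimes c)$. For a positive contraction $c$ and $\gamma>0$, functional calculus gives
\[
[\tilde\beta((c-\gamma)_+)]\le[(\beta(c)-\eta\gamma)_+],\qquad\|\tilde\beta((c-2\eta)_+)-\beta(c)\|\le3\eta.
\]
Let $d\in D$ be a positive contraction. For large $n$ we have $\beta_n^i\alpha_n^i(d)\le d+\eta\gamma$. Then $e=(\beta_n^i\alpha_n^i(d)-\eta\gamma)_+$ satisfies $e^3\le ede$, and so $[e]\le[d]$. Thus, for all large $n$,
\begin{align}
[\tilde\beta_n^i((\alpha_n^i(d)-\gamma)_+)]&\le[d],\label{below}\\
[(d-\ep)_+]&\le\sum_{i=0}^m[\tilde\beta_n^i((\alpha_n^i(d)-2\eta)_+)].\label{above}
\end{align}

(a) Let $a,b_0,\dots,b_m$ be positive contractions with $(k_i+1)[a]\le k_i[b_i]$ for all $i$. Apply $\alpha^i$ to the $i$th inequality and lift an element that approximately implements the result. We find $\gamma>0$ such that, for all large $n$,
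\[
(k_i+1)[(\alpha_n^i(a)-2\eta)_+]\le k_i[(\alpha_n^i(b_i)-\gamma)_+].
\]
Since $P_n^i$ is pure, $[(\alpha_n^i(a)-2\eta)_+]\le[(\alpha_n^i(b_i)-\gamma)_+]$. Applying $\tilde\beta_n^i$ and using \eqref{below} and \eqref{above}, we get $[(a-\ep)_+]\le\sum_i[b_i]$. As $\ep$ was arbitrary, (a) holds.

(b) Let $a$ be a positive contraction and $N\ge1$. Fix $n$ so large that \eqref{below} and \eqref{above} hold for $d=a$ and $\gamma=\eta$. Since $P_n^i$ is pure, there is $c_i\in(P_n^i)_+$ with
\[
N[c_i]\le[(\alpha_n^i(a)-\eta)_+],\qquad[(\alpha_n^i(a)-2\eta)_+]\le(N+1)[c_i].
\]
Then $y=\sum_i[\tilde\beta_n^i(c_i)]$ satisfies $Ny\le(m+1)[a]$ and $[(a-\ep)_+]\le(N+1)y$.
\end{proof}

\emph{Remark.} Fix a pure C*-algebra $A$. The class of nuclear C*-algebras $B$ such that $A\otimes B$ is pure is closed under stable isomorphism, under inductive limits and, by \cite{ptv}, under extensions. So it also contains all inductive limits of separable type I C*-algebras.

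\section{Tensor products without exactness}
\emph{Proof of Theorem \ref{example}.}
Put $G=\F_2$ and $B=C^*(G)$, with canonical unitaries $u_g$. Let $\sigma$ be a faithful unital representation of $B$ on a separable Hilbert space $H$, with no nonzero compact operator in its image. Let $A$ be the Toeplitz--Pimsner algebra of the correspondence $H\otimes B$ over $B$, with left action $\sigma\otimes1$. By Kumjian's theorem \cite{kumjian}, $A$ is unital, separable, simple and purely infinite. It acts on the Fock module $\mathcal H\otimes B$, where $\mathcal H=\bigoplus_{n\ge0}H^{\otimes n}$. The subalgebra $B\subseteq A$ acts by left multiplication in degree $0$, and through $\sigma$ on the first tensor factor in the other degrees.

Since $G$ is residually finite, the left and right regular representations $\lambda$ and $\rho$ define a representation of the \emph{minimal} tensor product $B\otimes B$ on $\ell^2(G)$ \cite[Proposition 3.7.10]{bo}. The algebra $A\otimes B$ acts on the Hilbert module $\mathcal H\otimes(B\otimes B)$. Inducing along $\lambda\times\rho$, we obtain a representation $\Pi$ of $A\otimes B$ on $\mathcal H\otimes\ell^2(G)$.

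Consider the unitary representation $g\mapsto\Pi(u_g\otimes u_g)$. In degrees $n\ge1$ it is $\sigma(u_g)\otimes1\otimes\rho_g$, a multiple of the regular representation by Fell's absorption principle. In degree $0$ it is the conjugation representation on $\ell^2(G)$. This fixes $\delta_e$. On $\delta_e^\perp$ it is weakly contained in the regular representation, because nontrivial elements of $G$ have cyclic centralizers.

Let $t$ be the average of $u_g\otimes u_g$ over the two generators and their inverses. As $G$ is not amenable, the selfadjoint operator $\Pi(t)$ fixes $\delta_e$ and has norm less than $1$ on its orthogonal complement. Hence $Q=\Pi(A\otimes B)$ contains the rank one projection $p$ onto $\C\delta_e$. The algebra $pQp=\C p$ has no nonzero square-zero element, so neither $Q$ nor $A\otimes B$ has the Global Glimm Property.
\qed

\smallskip
\emph{Remarks.} Obstructions of this type are familiar for the maximal tensor product (see \cite{ks}). Here residual finiteness brings one into the minimal tensor product.

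Both factors can be taken to be pure. Let $R$ be the hyperfinite II$_1$ factor, and let $A\subseteq\ell^\infty(R)$ be the preimage of a copy of $L(\F_2)$ in $R^\omega$. It is an extension of $L(\F_2)$ by an ideal of $\ell^\infty(R)$, so it is pure by \cite{ptv}. Since $R$ is semidiscrete, the functional $a\otimes b^{\mathrm{op}}\mapsto\lim_\omega\tau(a_nb_n)$ is continuous on $A\otimes A^{\mathrm{op}}$. Hence this algebra acts on $\ell^2(\F_2)$ by left and right multiplication, and its image contains the projection onto $\C\delta_e$.

\smallskip
\emph{Question.} Is $A\otimes B$ pure whenever $A$ is pure and $B$ is exact? By Theorem \ref{glimm}, only conditions (a) and (b) of Proposition \ref{criterion} are in doubt.

\section{$C(X)$-algebra version of Theorems \ref{pure} and \ref{glimm}}
Let $A$ be a $C(X)$-algebra. For a closed set $Y\subseteq X$ put $A_Y=A/C_0(X\setminus Y)A$, and write $a(x)$ for the image of $a$ in the fibre $A_x$. The function $x\mapsto\|a(x)\|$ is upper semicontinuous. Every irreducible representation factors through a unique fibre, and this defines a continuous map $q\colon\widehat A\to X$.

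Both properties in Theorem \ref{fields} pass to quotients, so only the converse implications need proof.

\smallskip
\emph{Proof of Theorem \ref{fields} for the Global Glimm Property.}
We use induction on $\dim X$, which equals the small inductive dimension. The empty space starts the induction. Let $a\in A_+$ cover a compact set $K$, and write $K_V=K\cap q^{-1}(V)$ for $V\subseteq X$. We use the following observation.

\smallskip
$(*)$ Let $Y\subseteq X$ be closed, let $A_Y$ have the Global Glimm Property, and let $c\in A_+$ cover $K_Y$. Then there is a square-zero element of $\her(c)$ that covers $K_V$ for some neighbourhood $V$ of $Y$.
\smallskip

Indeed, square-zero elements lift from quotients \cite{loring}, so some square-zero $r\in\her(c)$ covers $K_Y$. The set $q(K\setminus\supp r)$ is compact and disjoint from $Y$, and we let $V$ be its complement. Applying $(*)$ again inside $\her(r^*r)$, we even obtain a square-zero element and a positive element of $\her(c)$, orthogonal to each other, that both cover $K_V$ for some neighbourhood $V$ of $Y$.

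Apply this to the points of $X$. We get an open cover $U_1,\dots,U_n$ with $\dim\partial U_j<\dim X$, and orthogonal pairs $r_j,b_j\in\her(a)$, with $r_j^2=0$ and $b_j\ge0$, both covering $K_{\overline{U_j}}$. The closed set $Y=\bigcup_j\partial U_j$ has dimension less than $\dim X$. The open sets $W_j=U_j\setminus(Y\cup\bigcup_{i<j}U_i)$ partition $X\setminus Y$. If $Y$ is empty, the element $\sum_j1_{W_j}r_j$ is as required, so assume that it is not. By the inductive hypothesis there is a similar pair $r_0,b_0\in\her(a)$ that covers $K$ over a neighbourhood of $Y$.

Put $Y_j=Y\cap\overline{W_j}$. By the inductive hypothesis, Proposition \ref{separation} applies in $A_{Y_j}$ to the images of $b_0$ and $b_j$, with $f=1$. Lifting the result, we get positive contractions $e_j\in\her(b_0)$ and $g_j\in\her(b_j)$ that peak on $K_{Y_j}$, with $\|(e_jg_j)(x)\|<\frac18$ for all $x$ in a neighbourhood $V_j$ of $Y_j$. By $(*)$, after shrinking $V_j$, there are square-zero elements
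\[
s_j\in\her((e_j-\tfrac12)_+),\qquad t_j\in\her((g_j-\tfrac12)_+)
\]
that cover $K_{V_j}$.

Fix a metric on $X$, and let $\rho(x)=\dist(x,Y)/\eta$. For small $\eta>0$, the element $r_0$ covers $K$ over $\{\rho<2\}$, and $\overline{W_j}\cap\{\rho\le4\}\subseteq V_j$ for all $j$. Choose functions $f_0,f_j,f_j',f_j''\in C(X)_+$ that are nonzero exactly on
\[
\{\rho<2\},\quad W_j\cap\{1<\rho<3\},\quad W_j\cap\{2<\rho<4\},\quad W_j\cap\{\rho>3\},
\]
respectively. These sets cover $X$. Put
\[
u=f_0r_0+\sum_jf_js_j,\qquad v=\sum_j(f_j't_j+f_j''r_j).
\]
In each of these sums the terms are pairwise orthogonal. So $u$ and $v$ are square-zero elements of $\her(a)$, and $K\subseteq\supp u\cup\supp v$.

Let $E$ and $F$ be the right ideals generated by $u^*u+uu^*$ and $v^*v+vv^*$. Suppose that $\pi$ is nonzero on both. Then $q(\pi)\in W_j\cap\{2<\rho<3\}$ for some $j$, and $\pi(u)$ and $\pi(v)$ are multiples of $\pi(s_j)$ and $\pi(t_j)$. As in \eqref{cutdown}, the projections onto $H_\pi(u^*u+uu^*)$ and $H_\pi(v^*v+vv^*)$ then have product of norm at most $4\|\pi(e_jg_j)\|<\frac12$. Checking in every irreducible representation, we conclude that
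\[
(\xi+\zeta)^*(\xi+\zeta)\ge\tfrac12(\xi^*\xi+\zeta^*\zeta)\qquad(\xi\in E,\ \zeta\in F).
\]
So the sum map $E\oplus F\to\overline{aA}$ is bounded from below. Now $E\oplus F\cong M\oplus M$ with $M=\overline{u^*uA}\oplus\overline{v^*vA}$. By Lemma \ref{double}, $\her(a)$ contains a square-zero element that covers $K$.
\qed

\smallskip
\emph{Proof of Theorem \ref{fields} for pureness.}
We may assume that $A$ is stable. It has the Global Glimm Property by the first part. We check conditions (a) and (b) of Proposition \ref{criterion} with $m=\dim X$.

If $[a(x)]\le[b(x)]$ and $\ep>0$, then an identity $(a-\ep)_+=d^*bd$ holds in $A_V$ for some closed neighbourhood $V$ of $x$. Hence
\begin{equation}\label{local}
[f(a-\ep)_+]\le[fb]\quad\text{for all }f\in C(X)_+\text{ supported in }V.
\end{equation}
Moreover, every open cover of $X$ has a finite subordinate partition of unity $(f_{i,l})$, with $i=0,\dots,m$, such that $f_{i,l}f_{i,l'}=0$ for $l\ne l'$ \cite[Section 1]{kw}. For such a partition, $\sum_l[f_{i,l}b]\le[b]$ for each $i$, and $[b]\le\sum_{i,l}[f_{i,l}b]$.

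(a) Let $[a]<_s[b_i]$ for $i=0,\dots,m$, and let $\ep>0$. The fibres are pure, so $[a(x)]\le[b_i(x)]$ for all $x$ and $i$. By \eqref{local} there is a partition of unity as above with $[f_{i,l}(a-\ep)_+]\le[f_{i,l}b_i]$ for all $i$ and $l$. Summing gives $[(a-\ep)_+]\le\sum_i[b_i]$.

(b) Let $a\in A_+$, $\ep>0$ and $N\ge1$. For each $x$, almost divisibility in $A_x$ gives $c\in A_+$ and $\gamma>0$ with
\[
N[c(x)]\le[a(x)],\qquad[(a(x)-\ep/2)_+]\le(N+1)[(c(x)-\gamma)_+].
\]
Apply \eqref{local} to both inequalities. We obtain a partition of unity as above, and elements $b_{i,l}$ of the form $(c-\gamma)_+$, such that
\[
N[f_{i,l}b_{i,l}]\le[f_{i,l}a],\qquad[f_{i,l}(a-\ep)_+]\le(N+1)[f_{i,l}b_{i,l}].
\]
Then $y=\sum_{i,l}[f_{i,l}b_{i,l}]$ satisfies $Ny\le(m+1)[a]$ and $[(a-\ep)_+]\le(N+1)y$.
\qed

\end{document}
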